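\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Oscillating bound states with prescribed spectrum and minimal leakage\\ in a waveguide-QED system with two giant atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which oscillating bound states in the continuum can be formed by two giant atoms in an open waveguide, and how much excitation must be lost in forming them. For equal and equidistant couplings, we prove that no choice of parameters gives more than three dark frequencies. This restriction disappears when the coupling varies from leg to leg. Two braided atoms with $N$ equidistant legs each can support $2N-1$ exact dark modes, and no more. With enough legs, any finite set of frequencies and relative weights can be realized exactly, in both parity sectors at once. For every mirror-symmetric geometry, we show that the leakage from a given spectrum is at least $\pi^2\mathcal S/L^2$ to leading order. Here $L$ is the size of the system and $\mathcal S$ is an explicit function of the spectrum. Our design attains this limit, including the constant. For spectra centered on the atomic frequency, the optimal leakage is of order $1/N$. In particular, the atoms can exchange an excitation forever, almost completely, and with any desired number of harmonics.
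\end{abstract}

\maketitle

\section{Introduction}
A giant atom touches a waveguide at several distant points, or legs. Interference between the legs makes its decay rate and Lamb shift frequency dependent~\cite{Kockum2014} and allows braided atoms to interact without decoherence~\cite{Kockum2018}. When the travel time between the legs is appreciable, several bound states in the continuum (BIC) can coexist, and their beating produces an oscillating bound state~\cite{Guo2020,SGuo2020}. Such states have also been found in photonic lattices, where the weight of each of the two beating modes saturates at $1/3$~\cite{Lim2023}, and in systems of two~\cite{Noachtar2022,Lu2025} or three~\cite{Yu2026} giant atoms. L\"u and Jia~\cite{Lu2025} obtained the dark-state conditions for two separate or braided atoms with equal couplings, and classified the oscillations at the parameter points where two dark modes have equal amplitudes. They found at most three exact frequencies. Further harmonics arose only from quasi-dark modes, which eventually decay. For unequal couplings in a semi-infinite waveguide, Liu \textit{et al.}~\cite{Liu2026} recently recovered up to three exact modes by retuning the atom.

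Shaping the couplings is an established way to control a giant atom. It has been used to imitate structured reservoirs~\cite{Wang2024} and to place high-order exceptional points~\cite{Longhi2026}. Diekmann \textit{et al.}~\cite{Diekmann2026} showed how a continuous coupling profile can be inferred from a desired decay, and optimized finite profiles numerically for a single state transfer. Exact dark modes are more demanding, since each must satisfy two equations without error in a device of finite size. To our knowledge, it has not been determined how many can coexist, which spectra are possible, or how much excitation they can retain.

In this work, we answer these questions. We first prove that the limit of three frequencies holds at every parameter point of the model of Ref.~\cite{Lu2025}. We then let the coupling depend on the leg, and find that the maximal number of dark modes of an equidistant braided pair becomes $2N-1$. Our main result is that any finite spectrum can be realized by exact dark modes, with a leakage that asymptotically equals a lower bound valid for all mirror-symmetric geometries. All results are analytical.

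Section~\ref{Model} sets up the model. In Sec.~\ref{Dark} we count the dark modes, and in Sec.~\ref{Limits} we bound the leakage from below. Section~\ref{OBS} gives the designs that reach the bounds, and Sec.~\ref{Conclusion} concludes. The longer proofs are in the appendices.

\section{\label{Model}Theoretical framework}
Two two-level atoms of frequency $\Omega$ couple to a waveguide at $N$ points each. The $2N$ legs lie at $x_0<\dots<x_{2N-1}$, and leg $m$ belongs to atom $i(m)$. We set $\hbar=v=1$, so that the size $L=x_{2N-1}-x_0$ is also a travel time. In the rotating-wave approximation (RWA),
\begin{align}
\hat H={}&\Omega\sum_i\sigma_i^+\sigma_i^-+\int\mathrm dk\,|k|\,\hat a_k^\dagger\hat a_k\nonumber\\
&+\sum_m\frac{g_m}{\sqrt\pi}\int\mathrm dk\left(e^{\mathrm ikx_m}\hat a_k\sigma^+_{i(m)}+\mathrm{H.c.}\right).
\end{align}
The amplitudes $g_m$ are real and may have either sign. Leg $m$ alone has the decay rate $\gamma_m=4g_m^2$. We assume throughout that atom 2 is the mirror image of atom 1, so that $g_m=g_{2N-1-m}$. The model of Ref.~\cite{Lu2025} has equal $g_m$ and equal spacings $\tau$. Its two configurations are the separate one (atom 1 owns the first $N$ legs) and the braided one (atom 1 owns the even legs).

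Let $|\pm\rangle=(|\mathrm{eg}\rangle\pm|\mathrm{ge}\rangle)/\sqrt2$. For the initial state $c_+|+\rangle+c_-|-\rangle$ and an empty waveguide, the atomic amplitudes are $\beta_{1,2}=(c_+\beta_+\pm c_-\beta_-)/\sqrt2$, with $\beta_\pm(0)=1$. In the Weisskopf-Wigner approximation~\cite{Guo2020,Lu2025}, each parity sector $\lambda=\pm$ obeys
\begin{equation}
\dot\beta_\lambda=-\mathrm i\Omega\beta_\lambda-\sum_{ml}g^\lambda_mg^\lambda_l\,\beta_\lambda(t-x_{ml})\Theta(t-x_{ml}).
\label{EOM}
\end{equation}
Here $x_{ml}=|x_m-x_l|$, and $g_m^\lambda$ equals $g_m$ on atom 1 and $\lambda g_m$ on atom 2. Our results are exact statements about Eq.~\eqref{EOM}. For equidistant legs, adding multiples of $2\pi/\tau$ to $\Omega$ changes no detuning or amplitude, so the RWA condition can always be met.

We drop the label $\lambda$ when a single sector is meant, and define
\begin{equation}
G(\omega)=\sum_mg_me^{\mathrm i\omega x_m},\quad
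\Delta(\omega)=\sum_{ml}g_mg_l\sin(\omega x_{ml}).
\end{equation}
The self-energy at a real frequency is $|G|^2+\mathrm i\Delta$. A dark mode of frequency $\omega_k=\Omega+\delta_k$ therefore requires
\begin{equation}
G(\omega_k)=0,\qquad\Delta(\omega_k)=\delta_k,
\label{DarkCond}
\end{equation}
and it enters $\beta(t)$ with the amplitude $A_k=[1-\Delta'(\omega_k)]^{-1}$. This amplitude is also the probability that the excitation is captured by the mode.

For any $K$ dark modes of one sector, we write
\begin{equation}
A_k=(1-\varepsilon)w_k,\qquad\sum_kw_k=1 .
\end{equation}
We call $\{\delta_k,w_k\}$ the \textit{spectrum} of the bound state and $\varepsilon$ its \textit{leakage}. The leakage is the probability of not being captured by these $K$ modes. It controls the dynamics at all times $t\ge0$ (see Appendix~\ref{AppA}):
\begin{equation}
\Big|\beta(t)-\sum_kA_ke^{-\mathrm i\omega_kt}\Big|\le\varepsilon .
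\label{AllTimes}
\end{equation}

The right-moving field of mode $k$, per unit atomic amplitude, is
\begin{equation}
\varphi_k(x)=-\mathrm i\sqrt2\sum_{x_m<x}g_me^{\mathrm i\omega_k(x-x_m)} .
\label{Field}
\end{equation}
The factor $\sqrt2$ accounts for the left-moving field, which has the same norm. Since $G(\omega_k)=0$, this function vanishes outside $[x_0,x_{2N-1}]$. For arbitrary coefficients $a_k$, we have (see Appendix~\ref{AppA})
\begin{align}
\Big\|\sum_ka_k\varphi_k\Big\|^2&=\frac1\pi\int\mathrm dq\,|G(q)|^2\Big|\sum_k\frac{a_k}{q-\omega_k}\Big|^2\nonumber\\
&=\sum_k\frac{|a_k|^2}{A_k}-\Big|\sum_ka_k\Big|^2 .
\label{Gram}
\end{align}

\section{\label{Dark}Dark-state conditions}
\subsection{Equal couplings}
For equal rates $\gamma$ and spacings $\tau$, the solutions of Eq.~\eqref{DarkCond} are listed in Sec.~III of Ref.~\cite{Lu2025}. With $c=N\gamma\tau/2$, they satisfy $\omega\tau\in(\pi/N)\mathbb Z$ and
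\begin{equation}
\delta\tau=c\cot\frac\theta2,\qquad\frac1A=1+\frac{c}{\sin^2(\theta/2)} .
\label{Uniform}
\end{equation}
Here $\theta=\omega\tau+\pi$ for antisymmetric braided modes, $\theta=\omega\tau$ otherwise, and $\theta\notin2\pi\mathbb Z$. There is one exceptional mode. For $\Omega\tau\in2\pi\mathbb Z$, separate atoms have an antisymmetric mode with $\delta=0$ and $1/A=1+c(2N^2+1)/3$.

Each dark mode defines a line in the $\Omega$-$\gamma$ plane, and one might hope that many lines meet by accident at large $N$. This never happens.

\textit{Result 1.} For equal couplings and spacings, in either configuration and for all $N$, $\Omega$ and $\gamma$, there are at most three distinct dark frequencies. If there are three, they have the form $\Omega$ and $\Omega\pm u$, and $\Omega\tau\in\pi\mathbb Z$. Any two modes of the same sector satisfy $A_kA_l<1/9$.

The proof is given in Appendix~\ref{AppB}. Thus all three-frequency points are among the symmetric intersections studied in Ref.~\cite{Lu2025}. Moreover, two modes of equal weight in one sector always leak more than $1/3$ of the excitation.

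\subsection{Leg-dependent couplings}
We now keep the braided geometry and the equal spacing, but free the couplings. Define
\begin{equation}
P(z)=\sum_mg_mz^m,\quad D(\theta)=\sum_{ml}g_mg_l\sin(|m-l|\theta).
\end{equation}
With $e^{\mathrm i\theta}=\lambda e^{\mathrm i\omega\tau}$, we have $|G_\lambda(\omega)|=|P(e^{\mathrm i\theta})|$ and $\Delta_\lambda(\omega)=D(\theta)$. At a zero $e^{\mathrm i\theta_k}$ of $P$, the Hilbert transform relating $D$ to $|P|^2$ gives the regular integrals
\begin{subequations}\label{Hilbert}
\begin{align}
D(\theta_k)&=\int_0^\pi\frac{\mathrm d\theta}{\pi}\,|P(e^{\mathrm i\theta})|^2\frac{\sin\theta_k}{\cos\theta-\cos\theta_k},\\
D'(\theta_k)&=\int_0^\pi\frac{\mathrm d\theta}{\pi}\,|P(e^{\mathrm i\theta})|^2\frac{\cos\theta_k\cos\theta-1}{(\cos\theta-\cos\theta_k)^2}.
\end{align}
\end{subequations}

\textit{Result 2.} Two braided atoms with equidistant legs, not all uncoupled, have at most $2N-1$ dark modes in the two sectors together. For every $N$, there are couplings for which $2N-1$ distinct dark frequencies occur.

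For the upper bound, note that every dark mode corresponds to a zero $e^{\mathrm i\theta}$ of $P$. This zero fixes $\omega=\Omega+D(\theta)$, and then $\lambda=e^{\mathrm i(\theta-\omega\tau)}$. Hence no zero is used twice, and $P$ has at most $2N-1$ zeros. Appendix~\ref{AppC} shows that all of them can be used. Three legs per atom thus already give five exact frequencies. That construction uses strong couplings and gives small amplitudes $A_k$, so we next ask how large the amplitudes can be.

\section{\label{Limits}Limits on the trapped excitation}
To a spectrum $\{\delta_k,w_k\}$ we associate the function $Q(u)=\sum_kw_k/(u-\delta_k)$. It has $K-1$ simple real zeros $\nu_j$, one between each pair of neighboring $\delta_k$, and
\begin{equation}
\frac1{Q(u)}=u-\mu-\sum_{j=1}^{K-1}\frac{b_j^2}{u-\nu_j}.
\label{Star}
\end{equation}
Here $\mu=\sum_kw_k\delta_k$, and $b_j^{-2}=-Q'(\nu_j)$ with $b_j>0$. Physically, the same spectrum would be produced by an atom coupled with strengths $b_j$ to lossless cavity modes at detunings $\nu_j$. The quantity that governs the leakage is
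\begin{equation}
\mathcal S=\sum_j\frac1{b_j^2}=\sum_{jk}\frac{w_k}{(\nu_j-\delta_k)^2}.
\end{equation}

\textit{Result 3.} Suppose that one sector has $K\ge2$ dark modes with spectrum $\{\delta_k,w_k\}$. For arbitrary leg positions and couplings,
\begin{subequations}
\begin{align}
\varepsilon&\ge\frac{\pi^2}{b_j^2L^2}\quad\text{for every }j,\label{LB1}\\
\varepsilon&\ge\frac{\pi^2\mathcal S}{L^2}\left[1-O(L^{-2/3})\right],\label{LB2}\\
\varepsilon&\ge\frac{c_0}{N}.\label{LB3}
\end{align}
\end{subequations}
The constant $c_0>0$ and the constant in the error term depend only on the spectrum.

We prove Eq.~\eqref{LB1} here, and the other two in Appendix~\ref{AppD}. Consider the photonic wave functions
\begin{equation}
h=\sqrt{1-\varepsilon}\sum_kw_k\varphi_k,\quad
v_j=\sqrt{1-\varepsilon}\sum_k\frac{w_k\varphi_k}{\delta_k-\nu_j}.
\label{hv}
\end{equation}
All $\varphi_k$ have the same jump at each leg. Because $Q(\nu_j)=0$, these jumps cancel in $v_j$. Thus $v_j$ is continuous and vanishes at both ends of the system. With $\hat p=-\mathrm i\partial_x-\Omega$, Eqs.~\eqref{Field} and \eqref{Gram} give
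\begin{equation}
(\hat p-\nu_j)v_j=h,\quad\|h\|^2=\varepsilon,\quad\|v_j\|^2=b_j^{-2}.
\label{Key}
\end{equation}
A function that vanishes at both ends of an interval of length $L$ obeys Wirtinger's inequality, $\|(\hat p-\nu)v\|\ge(\pi/L)\|v\|$. This proves Eq.~\eqref{LB1}. The leakage is therefore the price of localization: each effective cavity mode is a confined wave packet, and its frequency spread cannot vanish.

For two modes with beat frequency $\tilde\Omega$, we have $b_1^2=w_1w_2\tilde\Omega^2$, so that
\begin{equation}
\varepsilon\ge\frac{\pi^2}{w_1w_2\tilde\Omega^2L^2}\ge\Big(\frac{2\pi}{\tilde\Omega L}\Big)^2 .
\label{TwoMode}
\end{equation}
Since $\varepsilon<1$, any two dark modes of one sector satisfy $\tilde\Omega L>2\pi$. The travel time must exceed the beat period, whatever the geometry. Modes of opposite parity are not restricted in this way, in agreement with the existence of decoherence-free exchange in the Markovian regime~\cite{Kockum2018,Lu2025}.

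\section{\label{OBS}Oscillating bound states}
\subsection{Optimal two-frequency oscillation}
For two modes of equal weight, the optimal couplings can be written in closed form. Take equidistant legs in either configuration, $\Omega\tau\in2\pi\mathbb Z$, and symmetric modes at $\delta=\pm\tilde\Omega/2$. Let $\alpha=\tilde\Omega\tau/2$ and $\phi=\pi/(2N-1)$, with $\phi<\alpha<\pi$.

The condition $G=0$ means that $P=(1-2z\cos\alpha+z^2)U(z)$, where $U$ has $2N-2$ coefficients $U_m$. Put $\|U\|^2=\sum U_m^2$ and $\xi=\sum U_mU_{m+1}/\|U\|^2$. Equation~\eqref{Hilbert} gives $D(\alpha)=4\|U\|^2(\xi-\cos\alpha)\sin\alpha$ and $D'(\alpha)=4\|U\|^2(\xi\cos\alpha-1)$. Imposing $\tau D(\alpha)=\alpha$ requires $\xi>\cos\alpha$, and both modes then have the amplitude
\begin{equation}
A=\left[1+\frac{\alpha}{\sin\alpha}\,\frac{1-\xi\cos\alpha}{\xi-\cos\alpha}\right]^{-1}.
\label{Aopt}
\end{equation}
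This increases with $\xi$. The largest possible value is $\xi=\cos\phi$, reached for $U_m=g\sin m\phi$. The optimal couplings are therefore
\begin{align}
g_0&=g_{2N-1}=g\sin\phi,\nonumber\\
g_m&=2g(\cos\phi-\cos\alpha)\sin m\phi\quad(0<m<2N-1),\nonumber\\
g^2\tau&=\frac{\alpha}{2(2N-1)(\cos\phi-\cos\alpha)\sin\alpha}.
\end{align}
They are all positive.

For $\alpha=\pi/2$ we obtain $A=[1+\pi/(2\cos\phi)]^{-1}$. At $N=2$ the couplings are equal, with $\gamma\tau=\pi/2$, and we recover a parameter point of Ref.~\cite{Lu2025}. At $N=3$ we already have $A>1/3$, which by Result 1 is impossible with any number of equal couplings.

Letting $N\to\infty$ at fixed $L$ and $\tilde\Omega$ gives $\varepsilon=1-2A\to(2\pi/\tilde\Omega L)^2$. Equation~\eqref{TwoMode} is thus sharp for equal weights at every size $L>2\pi/\tilde\Omega$. If instead $N$ is large and fixed, then $\varepsilon\simeq\phi^2/\alpha^2+\alpha^2/12$ for $\phi\ll\alpha\ll1$. Its minimum is $\pi/[\sqrt3(2N-1)]$.

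\subsection{Bound states with a prescribed spectrum}
We now state the main result.

\textit{Result 4.} Choose any two finite, nonempty spectra $\{\delta_{\lambda k},w_{\lambda k}\}$, one for each sector, and any $\kappa>\pi$. There are constants $\tau_0$, $L_0$ and $C$ with the following property. Take two braided atoms with spacing $\tau\le\tau_0$, size $L=(2N-1)\tau\ge L_0$, and $\Omega\tau\in\pi/4+2\pi\mathbb Z$. Then there are real mirror-symmetric couplings for which every $\Omega+\delta_{\lambda k}$ is an exact dark frequency of sector $\lambda$, with amplitude exactly $(1-\varepsilon_\lambda)w_{\lambda k}$, and
\begin{equation}
\varepsilon_\lambda\le\frac{\kappa^2\mathcal S_\lambda}{L^2}+C\left(\frac1{L^3}+\tau^2+\bar\mu\tau\right).
\label{UB}
\end{equation}
Here $\bar\mu=|\mu_+|+|\mu_-|$, and $\mathcal S_\lambda=0$ for a sector with one prescribed mode.

The proof is given in Appendix~\ref{AppE}. Each effective cavity mode in Eq.~\eqref{Star} is produced by a standing-wave pattern in the couplings, under a smooth envelope close to a half sine. A fixed polynomial factor of $P$ makes the emission vanish exactly at the target frequencies. Finally, a small adjustment of the strengths and wavelengths of the patterns makes the Lamb shifts and the weights exact.

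Results 3 and 4 together determine the optimum. Let $\varepsilon_{\min}(L)$ be the infimum of the leakage from a given spectrum with $K\ge2$, taken over all mirror-symmetric systems of size at most $L$. The frequency $\Omega$ and the number, positions and couplings of the legs are free. Letting $N\to\infty$, then $L\to\infty$, and then $\kappa\to\pi$ in Eq.~\eqref{UB}, and comparing with Eq.~\eqref{LB2}, we find
\begin{equation}
\boxed{\ \lim_{L\to\infty}L^2\varepsilon_{\min}(L)=\pi^2\mathcal S\ }.
\label{Main}
\end{equation}
The same design approaches this limit in both sectors simultaneously.

If the number of legs is the limited resource and $\mu_\pm=0$, we choose $\tau\propto N^{-1/2}$. Equations~\eqref{LB3} and \eqref{UB} then show that the smallest achievable leakage satisfies
\begin{equation}
\frac{c_0}{N}\le\varepsilon_{\min}(N)\le\frac{C'}{N}.
\end{equation}
Unequal spacings cannot improve this order. An error of order $1/N$ was also inferred numerically in Ref.~\cite{Diekmann2026} for the different task of a single state transfer.

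\subsection{Persistent exchange with many harmonics}
As an example, take the spectrum of the $K$-site perfect-transfer spin chain~\cite{Christandl2004}, with $K\ge3$. For $k=0,\dots,K-1$, set
\begin{equation}
\delta_k=\Big(k-\frac{K-1}2\Big)\tilde\Omega,\qquad w_k=2^{2-K}\binom{K-1}{k}.
\end{equation}
We assign even $k$ to the symmetric sector and odd $k$ to the antisymmetric one. In each sector the weights sum to one and $\mu=0$. For the initial state $|\mathrm{eg}\rangle$, Result 4 and Eq.~\eqref{AllTimes} give
\begin{align}
|\beta_1(t)|&=|\cos(\tilde\Omega t/2)|^{K-1}+O(1/N),\nonumber\\
|\beta_2(t)|&=|\sin(\tilde\Omega t/2)|^{K-1}+O(1/N).
\end{align}
The errors are at most $\varepsilon_++\varepsilon_-$, uniformly for all $t\ge0$. The atoms thus exchange the excitation almost completely, and their populations contain $K-1$ harmonics. Unlike the additional harmonics of Ref.~\cite{Lu2025}, these belong to exact dark modes and do not decay.

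\section{\label{Conclusion}Summary and conclusions}
We have shown that the limit of three dark frequencies is a consequence of equal couplings, for which it holds at every parameter point. With leg-dependent couplings, an equidistant braided pair supports up to $2N-1$ dark modes, and any finite spectrum can be realized exactly. The unavoidable cost is a leakage whose asymptotic value is given by Eq.~\eqref{Main}. Since the symmetric sector is equivalent to one atom with $2N$ legs, Eq.~\eqref{Main} also holds for a single giant atom with real couplings.

These conclusions concern one excitation in a lossless waveguide with linear dispersion. The general design uses couplings of both signs and, like other interference-based BIC, requires fine tuning. We have not optimized the constants in Result 4 other than the leading one. We also leave open the maximal number of dark modes for separate atoms with unequal couplings.

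\appendix
\section{\label{AppA}Spectral representation and mode overlaps}
The Laplace transform of $\beta$ is $[s+\mathrm i\Omega+\Sigma(s)]^{-1}$, with $\Sigma(s)=\sum_{ml}g_mg_le^{-sx_{ml}}$. In the half plane $\mathrm{Re}\,s>0$, the function $\Sigma$ is bounded and analytic, and its real part has the boundary values $|G|^2\ge0$. Hence $\mathrm{Re}\,\Sigma\ge0$ there. By the Herglotz representation, $\beta(t)$ is the Fourier transform of a probability measure on the frequency axis. Its point masses are the residues $A_k$ at the dark modes. Removing $K$ of them leaves a positive measure of mass $\varepsilon$, which proves Eq.~\eqref{AllTimes}.

The Fourier transform of Eq.~\eqref{Field} is $\sqrt2\,G(-q)/(\omega_k-q)$, and $|G(-q)|=|G(q)|$. Parseval's identity then gives the first line of Eq.~\eqref{Gram}. Next, the Hilbert transform of $\cos qx$ is $\sin\omega|x|$, so
\begin{equation}
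\Delta(\omega)=\frac1\pi\,\mathrm P\!\!\int\mathrm dq\,\frac{|G(q)|^2}{\omega-q}.
\end{equation}
For $k\ne l$, partial fractions and Eq.~\eqref{DarkCond} give
\begin{equation}
\langle\varphi_k|\varphi_l\rangle=-\frac{\Delta(\omega_k)-\Delta(\omega_l)}{\omega_k-\omega_l}=-1 .
\end{equation}
Because $|G|^2$ has a double zero at $\omega_k$, we also have $\|\varphi_k\|^2=-\Delta'(\omega_k)=1/A_k-1$. This proves the second line. The same overlaps appear for equal couplings in Ref.~\cite{Lu2025}.

\section{\label{AppB}Dark frequencies for equal couplings}
\subsection{Three frequencies are equally spaced}
Let $\omega_1<\omega_2<\omega_3$ satisfy Eq.~\eqref{Uniform}. The numbers $\zeta_k=e^{\mathrm i\theta_k}$ are distinct roots of unity different from 1. For $\{i,j,k\}=\{1,2,3\}$, Eq.~\eqref{Uniform} shows that $|\omega_i-\omega_j|$ is proportional to
\begin{equation}
d_k=|1-\zeta_i/\zeta_j|\,|1-\zeta_k| .
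\end{equation}
The frequencies are commensurate. Hence $|\omega_i-\omega_j|=n_ku$ for some $u>0$ and pairwise coprime positive integers with $n_2=n_1+n_3$. Thus $d_k\propto n_k$.

We use $p$-adic valuations, as Gardner and Gritzmann did for rational cross ratios of roots of unity~\cite{Gardner1997}. Extend the valuation $v_p$, with $v_p(p)=1$, to the algebraic numbers. For a root of unity $\zeta\ne1$, the value $v_p(1-\zeta)$ is $1/[p^{r-1}(p-1)]$ if $\zeta$ has order $p^r$, and zero otherwise~\cite{Washington}. The number $|1-\zeta|$ differs from $1-\zeta$ by a root of unity. Therefore $0\le v_p(d_k)\le2/(p-1)$.

Since some $n_i$ is prime to $p$, it follows that $v_p(n_k)\le2/(p-1)$ for all $k$. So each $n_k$ divides 12. Up to order, the triple is $(1,1,2)$, $(1,2,3)$ or $(1,3,4)$.

Suppose that $n_k=3$. Then $v_3(d_k)=1$, so both $\zeta_i/\zeta_j$ and $\zeta_k$ have order 3. This gives $d_k=3$, and hence $d_l=n_l$ for all $l$. Put $\eta=e^{\mathrm iu\tau}$. The ratio of $\zeta$'s appearing in $d_l$ is $\pm\eta^{\pm n_l}$. As $\pm\eta^3$ has order 3, the order of $\eta$ is 9 or 18.

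Now take the index $l$ with $n_l\in\{2,4\}$. Then $n_l=|1-\rho|\,|1-\zeta_l|$, where $\rho=\pm\eta^{\pm n_l}$ has order divisible by 9. Thus $v_2(1-\rho)=0$, which forces $\zeta_l=-1$, $n_l=2$ and $|1-\rho|=1$. But then $\rho$ has order 6, a contradiction.

Hence $n_1=n_3=1$. Any three frequencies are equally spaced, so four cannot exist.

\subsection{The middle frequency is $\Omega$}
Let $X=\theta_2/2$ and $Y=u\tau/2$. Modulo $\pi$, the other two half angles are $X\pm Y$, each possibly shifted by $\pi/2$. Their cotangents sum to $2\cot X$.

If neither or both are shifted, we absorb the shift into $Y$. The relation $\cot(X-Y)+\cot(X+Y)=2\cot X$ reduces to $\cos X\sin^2Y=0$. The $\zeta_k$ are distinct, so $\cos X=0$. This means that $\omega_2=\Omega$ and $\Omega\tau\in\pi\mathbb Z$.

If exactly one is shifted, we may change the sign of $Y$ so that $\cot(X-Y)-\tan(X+Y)=2\cot X$. The left side equals $2\cos2X/(\sin2X-\sin2Y)$, and the relation becomes
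\begin{equation}
\tan X=\sin2Y,\qquad\sin2X\ne\sin2Y .
\end{equation}
All Galois conjugates of $\sin2Y$ lie in $[-1,1]$, so the same holds for $\tan X$. If $\zeta_2$ has order $t>1$, every primitive $t$th root of unity must then have a nonnegative real part. This leaves only $t=4$ and $t=6$. Otherwise, the exponent $(t-1)/2$, $t/2-1$ or $t/2-2$ gives a counterexample, for $t$ odd, $t\equiv0$ or $t\equiv2\pmod4$, respectively; $t=2$ fails directly.

For $t=4$ we have $\sin2X=\tan X=\sin2Y$, which is excluded. For $t=6$ we have $2\sin2Y=\pm2/\sqrt3$, which is not an algebraic integer. So this case does not occur.

If the exceptional mode is present, the atoms are separate and $\Omega\tau\in2\pi\mathbb Z$. The solutions of Eq.~\eqref{Uniform} then come in pairs $\pm\delta\ne0$. There is at most one such pair, so the conclusion is unchanged.

\subsection{Amplitudes}
Put $a_k=1/A_k-1$. For two modes of the same sector obeying Eq.~\eqref{Uniform}, let $\psi=|\delta_k-\delta_l|\tau$. Subtracting the two conditions gives
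\begin{equation}
\sqrt{a_ka_l}=\frac{c}{|\sin(\theta_k/2)\sin(\theta_l/2)|}=\frac{\psi}{|\sin(\psi/2)|}>2 .
\end{equation}
If one of the modes is the exceptional one, then $\psi\ge\pi/N$ and $a_ka_l=\psi^2(2N^2+1)/[3\cos^2(\psi/2)]>4$. In both cases $1/(A_kA_l)\ge(1+\sqrt{a_ka_l})^2>9$. This completes the proof of Result 1.

\section{\label{AppC}Existence of $2N-1$ dark modes}
Take $\Omega\tau\in\pi+2\pi\mathbb Z$ and
\begin{equation}
P(z)=g(1+z)\prod_{k=1}^{N-1}(1-2z\cos\theta_k+z^2).
\end{equation}
Its coefficients are real and mirror symmetric. Define
\begin{equation}
E(\theta_1,\dots,\theta_{N-1})=\sum_m\frac{g_m^2}{g^2}=\int_0^\pi\frac{\mathrm d\theta}{\pi}\frac{|P(e^{\mathrm i\theta})|^2}{g^2}.
\end{equation}
Differentiating under the integral and comparing with Eq.~\eqref{Hilbert}, we find $D(\theta_k)=(g^2/2)\,\partial E/\partial\theta_k$. The frequency $\Omega+(\theta_k-\pi)/\tau$ is therefore a symmetric dark mode if
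\begin{equation}
\frac{\partial E}{\partial\theta_k}=\frac{2(\theta_k-\pi)}{g^2\tau}.
\label{Grad}
\end{equation}

At $\theta_k^*=(2k-1)\pi/(2N-1)$ we have $P=g(1+z^{2N-1})$. The zeros are simple, so the ratios $g_m/g$ with $m=1,\dots,N-1$ are local coordinates near this point. In these coordinates $E=2+2\sum_{m=1}^{N-1}(g_m/g)^2$, which has a nondegenerate minimum at $\theta^*$. By the implicit function theorem, Eq.~\eqref{Grad} has a solution near $\theta^*$ for all sufficiently large $g^2\tau$.

Since $D$ is odd, the conjugate zeros give dark modes at $\Omega-(\theta_k-\pi)/\tau$. The zero $z=-1$ gives a dark mode at $\Omega$. These $2N-1$ frequencies are distinct.

\section{\label{AppD}Lower bounds on the leakage}
\subsection{Dependence on the size}
For $K=2$, Eq.~\eqref{LB2} follows from Eq.~\eqref{LB1}. For $K\ge3$, let $d$ be the smallest distance between the $\nu_j$, and let $\ell>0$. We use the Fourier variable $u$ associated with $\hat p$, and write $\mathrm d\sigma(u)$ for the spectral distribution of $h$. Its total mass is $\varepsilon$.

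Let $\tilde v_j$ be obtained from $v_j$ by the Fourier multiplier
\begin{equation}
S_j(u)=\frac{\sin[\ell(u-\nu_j)/2]}{\ell(u-\nu_j)/2}.
\end{equation}
This is a convolution with a kernel of length $\ell$, so $\tilde v_j$ is supported in an interval of length $L+\ell$. Wirtinger's inequality and Eq.~\eqref{Key} give
\begin{equation}
\|\tilde v_j\|^2\le\frac{(L+\ell)^2}{\pi^2}\int S_j^2\,\mathrm d\sigma .
\end{equation}
Using $1-(\sin y/y)^2\le y^2/3$, we also have
\begin{equation}
\|v_j\|^2-\|\tilde v_j\|^2=\int\frac{1-S_j^2}{(u-\nu_j)^2}\,\mathrm d\sigma\le\frac{\ell^2\varepsilon}{12}.
\end{equation}

For any $u$, at most one $\nu_j$ is closer to $u$ than $d/2$. On each side, the others are at distances of at least $d/2,3d/2,\dots$. Hence $\sum_jS_j^2\le1+4\pi^2/(\ell d)^2$. Summing over $j$, we obtain
\begin{equation}
\frac{\mathcal S}{\varepsilon}\le\frac{(L+\ell)^2}{\pi^2}\left(1+\frac{4\pi^2}{\ell^2d^2}\right)+\frac{(K-1)\ell^2}{12}.
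\end{equation}
The choice $\ell\propto L^{1/3}$ proves Eq.~\eqref{LB2}.

\subsection{Dependence on the number of legs}
Let $f=\sum_jb_j^2v_j$. Equation~\eqref{Star} at $u=\delta_k$ gives
\begin{equation}
f=\sqrt{1-\varepsilon}\sum_kw_k(\delta_k-\mu)\varphi_k .
\end{equation}
Hence $(\hat p-\mu)h=f$ between the legs. By Eq.~\eqref{Gram}, $\|f\|^2=B^2\equiv\sum_kw_k(\delta_k-\mu)^2$.

Each $v_j$ vanishes at both ends, so $\sup|v_j|^2\le\|v_j\|\,\|h\|=\sqrt\varepsilon/b_j$. Together with Eq.~\eqref{Key}, this gives
\begin{equation}
\sup|f|^2\le C_1\sqrt\varepsilon,\qquad\|(\hat p-\mu)f\|\le C_2,
\end{equation}
where $C_1=(\sum_jb_j^{3/2})^2$ and $C_2=\sum_j(b_j^2+b_j|\nu_j-\mu|)$.

Define the cutoff $\eta(x)=\min(1,\min_m|x-x_m|/r)$, with $r=B^2/(8NC_1\sqrt\varepsilon)$. The set where $\eta<1$ has length at most $4Nr$, so it carries at most $B^2/2$ of $\|f\|^2$. Thus $\int\eta|f|^2\ge B^2/2$ and $\|\eta'f\|\le B/(\sqrt2r)$. Since $\eta f$ vanishes at every leg, integration by parts produces no boundary terms:
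\begin{align}
\frac{B^2}2&\le\int\eta|f|^2\,\mathrm dx=\langle(\hat p-\mu)(\eta f)|h\rangle\nonumber\\
&\le C_2\sqrt\varepsilon+\frac{4\sqrt2\,C_1}{B}N\varepsilon .
\end{align}
One of the last two terms is at least $B^2/4$. Either case implies Eq.~\eqref{LB3}.

\section{\label{AppE}Construction of a prescribed spectrum}
We fix a unit of frequency and assume $L\ge1$. Constants may depend on the two target spectra and on $\kappa$, but not on $L$ or $\tau$. Let $\Lambda=L/\tau=2N-1\ge1/\tau$, and center the legs at $x_m=(m-\Lambda/2)\tau$. The couplings are encoded in the real even function
\begin{equation}
R(\theta)=\sum_mg_me^{\mathrm ix_m\theta/\tau},\qquad R^2=|P(e^{\mathrm i\theta})|^2 .
\end{equation}
A detuning $u$ in sector $\lambda$ corresponds to the angle $\theta_\lambda+u\tau$, with $\theta_+=\pi/4$ and $\theta_-=5\pi/4$. The target angles are $\theta_{\lambda k}=\theta_\lambda+\delta_{\lambda k}\tau$. We put
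\begin{equation}
Z(\theta)=\prod_{\lambda k}(\cos\theta-\cos\theta_{\lambda k}).
\end{equation}

\subsection{The family of couplings}
Choose a real, even, smooth function $\chi$, compactly supported in $(-1/2,1/2)$, with $\int\chi^2=1$ and $\kappa_0^2\equiv\int\chi'^2\le\kappa^2$. It is obtained by smoothing $\sqrt2\cos\pi x$. Its Fourier transform $\hat\chi$ decays faster than any power. The density $\hat\chi(y)^2/2\pi$ has mass one, mean zero and variance $\kappa_0^2$. Poisson summation gives
\begin{align}
W(\theta)&\equiv\Lambda^{-1/2}\sum_m\chi(x_m/L)e^{\mathrm ix_m\theta/\tau}\nonumber\\
&=\sqrt\Lambda\sum_{r\in\mathbb Z}(-1)^r\hat\chi\big(\Lambda(\theta-2\pi r)\big).
\label{Poisson}
\end{align}
We take a sum of peaks with centers $\vartheta_a$ and masses $M_a\ge0$,
\begin{equation}
R(\theta)=\sum_a\sqrt{\frac{M_a}2}\,z_a(\theta)\left[W(\theta-\vartheta_a)+W(\theta+\vartheta_a)\right],
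\label{Ansatz}
\end{equation}
where $z_a(\theta)=Z(\theta)/Z(\vartheta_a)$. The resulting couplings are real and mirror symmetric. Multiplication by $Z$ widens their support by a fixed number of legs, so they fit on the $2N$ legs when $\Lambda$ is large. The condition $G_\lambda(\Omega+\delta_{\lambda k})=0$ holds identically. There are two kinds of peaks.

(i) \textit{Near peaks.} For each $j$ in sector $\lambda$, we take $\vartheta=\theta_\lambda+\tilde\nu_{\lambda j}\tau$ and $M=\tilde b_{\lambda j}^2\tau$. The parameters $\tilde\nu$ and $\tilde b^2$ range over a small fixed neighborhood of the values in Eq.~\eqref{Star}. In particular, the $\tilde\nu_{\lambda j}$ stay away from each other and from the $\delta_{\lambda k}$.

(ii) \textit{Far peaks.} We take $\vartheta_f=\pi/6$, $5\pi/6$ and $\pi/2$. The two-component vectors $\bm V_f$ with entries $\sin\theta_\pm/(\cos\vartheta_f-\cos\theta_\pm)$ are, in this order,
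\begin{equation}
(2+\sqrt6,\,2-\sqrt6),\quad(2-\sqrt6,\,2+\sqrt6),\quad(-1,-1).
\end{equation}
The first two are independent, and their sum is $-4$ times the third. Hence every $\bm s=(s_+,s_-)$ has a unique representation $\bm s=\sum_fM_f\bm V_f$ with $\min_fM_f=0$. These masses are continuous in $\bm s$ and are $O(|\bm s|)$. We let $\bm s$ range over a fixed neighborhood of $(\mu_+,\mu_-)$.

\subsection{Estimates}
We need three integrals of the form $\int_0^\pi R^2F\,\mathrm d\theta/\pi$. By Eq.~\eqref{Hilbert}, $\Delta_\lambda$ and $\Delta_\lambda'$ at the target frequency $\Omega+\delta_{\lambda k}$ correspond to the kernels
\begin{equation}
F_1=\frac{\sin\theta_{\lambda k}}{\cos\theta-\cos\theta_{\lambda k}},\quad
F_2=\frac{\tau(\cos\theta_{\lambda k}\cos\theta-1)}{(\cos\theta-\cos\theta_{\lambda k})^2}.
\end{equation}
The third integral is
\begin{equation}
I_\lambda=\frac1\pi\int R^2(\theta_\lambda+u\tau)\,Q_\lambda(u)^2\,\mathrm du .
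\end{equation}
We fold the $u$ axis onto $0\le\theta\le\pi$. Since $Q_\lambda(u)=O(1/|u|)$, the kernel becomes $F_3+O(\tau)$, with $F_3=Q_\lambda(u)^2/\tau$. Here $u$ is defined by $\cos\theta=\cos(\theta_\lambda+u\tau)$, with $\theta_\lambda+u\tau$ on the same half circle as $\theta_\lambda$. The $O(\tau)$ term contributes $O(\tau^2+\tau|\bm s|)$ to $I_\lambda$. All integrands are even and periodic, so we may integrate over whichever half circle contains the peak under consideration.

The factors of $Z$ cancel the poles of all three kernels. Thus $z_az_{a'}F$ is bounded by a fixed power of $1/\tau$, and hence of $\Lambda$. By the rapid decay of $\hat\chi$, two kinds of terms are $O(\Lambda^{-n})$ for every $n$. These are the terms of Eqs.~\eqref{Poisson} and \eqref{Ansatz} centered outside the half circle, and the cross terms between peaks at a finite angular distance.

For a near peak, put $y=\Lambda(\theta-\vartheta_a)$. Since $|\cos\vartheta_a-\cos\theta_{\lambda k}|$ is at least a constant times $\tau$, each factor of $z_a$ is $1+O(|y|/L)$. If $a$ and $a'$ are near peaks of the same sector, $\tau z_az_{a'}F$ is therefore bounded by a polynomial in $|y|/L$. For $a\ne a'$, their centers are separated in $y$ by a distance of order $L$, so their cross term is $O(L^{-n})$. Altogether,
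\begin{align}
\int_0^\pi\frac{\mathrm d\theta}\pi R^2F={}&\sum_aM_a\int\frac{\mathrm dy}{2\pi}\,\hat\chi(y)^2\,(z_a^2F)\Big(\vartheta_a+\frac y\Lambda\Big)\nonumber\\
&+O(L^{-3}).
\end{align}
The diagonal terms are of three types.

(a) For a far peak, $z_a^2F_1$ has a bounded derivative, while $z_a^2F_2$ and $z_a^2F_3$ are $O(\tau)$. Together, the far peaks contribute $s_\lambda+O(\tau)$ to $\Delta_\lambda$, and $O(\tau|\bm s|)$ to $\Delta_\lambda'$ and $I_\lambda$.

(b) For a near peak of the other sector, the factor of $z_a$ that cancels the pole has a denominator of order one. Such a peak contributes $O(\tau)$ to $\Delta_\lambda$, and $O(\tau^2)$ to $\Delta'_\lambda$ and $I_\lambda$.

(c) For a near peak of sector $\lambda$, let $\Phi(x)$ be the value of $\tau z_a^2F$ at the angle $\vartheta_a+x\tau$. The function $\Phi$ and its first three derivatives are bounded by a polynomial in $|x|$, uniformly in $\tau$. Taylor's theorem gives the contribution
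\begin{equation}
\tilde b_j^2\left[\Phi(0)+\frac{\kappa_0^2}{2L^2}\Phi''(0)\right]+O(L^{-3}).
\label{Taylor}
\end{equation}
Up to $O(\tau)$, the value $\Phi(0)$ is $1/(\delta_k-\tilde\nu_j)$ for $F_1$ and $-1/(\delta_k-\tilde\nu_j)^2$ for $F_2$.

Define $T_\lambda(u)=u-s_\lambda-\sum_j\tilde b_{\lambda j}^2/(u-\tilde\nu_{\lambda j})$ and $e=L^{-2}+\tau$. We have shown that, uniformly in the parameters,
\begin{subequations}\label{Approx}
\begin{align}
\delta_{\lambda k}-\Delta_\lambda(\Omega+\delta_{\lambda k})&=T_\lambda(\delta_{\lambda k})+O(e),\\
1-\Delta'_\lambda(\Omega+\delta_{\lambda k})&=T'_\lambda(\delta_{\lambda k})+O(e).
\end{align}
\end{subequations}

\subsection{Exact solution}
We require the left sides of Eq.~\eqref{Approx} to equal $0$ and $\rho_\lambda/w_{\lambda k}$, respectively, where $\rho_\lambda$ is a further unknown. In each sector, these are $2K$ equations for the $2K$ unknowns $(s,\tilde b_j^2,\tilde\nu_j,\rho)$. We write the full system as $\mathcal E(\bm X)=0$. Here $\mathcal E=\mathcal E_0+O(e)$ is continuous, and $\mathcal E_0$ is the smooth map obtained by dropping the error terms. By Eq.~\eqref{Star}, $\mathcal E_0$ vanishes at the point $\bm X_0$ where $T_\lambda=1/Q_\lambda$ and $\rho_\lambda=1$.

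The Jacobian $\mathcal J$ of $\mathcal E_0$ at $\bm X_0$ is invertible. To see this, consider a variation $(\dot T,\dot\rho)$ in its kernel, within one sector. Then $\dot T-\dot\rho\,T$ has a double zero at each of the $K$ points $\delta_k$. It is also a polynomial of degree at most $2K-1$ divided by $\prod_j(u-\nu_j)^2$, so it vanishes identically. Since $T$ grows at infinity and $\dot T$ does not, we get $\dot\rho=0$ and $\dot T=0$. The constant term and the poles of $\dot T$ then show that all the variations vanish.

Now consider the continuous map $\bm X\mapsto\bm X-\mathcal J^{-1}\mathcal E(\bm X)$. It sends $\bm X$ to within $O(|\bm X-\bm X_0|^2)+O(e)$ of $\bm X_0$. For a suitable constant $C_3$ and all small $e$, it therefore maps the ball $|\bm X-\bm X_0|\le C_3e$ into itself. Brouwer's fixed-point theorem gives a solution in this ball. At this solution, Eq.~\eqref{DarkCond} holds exactly at every target frequency, and $A_{\lambda k}=w_{\lambda k}/\rho_\lambda$.

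\subsection{Leakage}
At the solution, Eq.~\eqref{Gram} with $a_k=w_{\lambda k}$ gives $\varepsilon_\lambda/(1-\varepsilon_\lambda)=I_\lambda$. We apply Eq.~\eqref{Taylor} with $\Phi=z_a^2Q_\lambda^2$. Since $\tilde\nu_j=\nu_j+O(e)$, $Q(\nu_j)=0$ and $Q'(\nu_j)=-b_j^{-2}$, we have $\Phi(0)=O(e^2)$ and $\Phi''(0)=2b_j^{-4}+O(e)$. Each near peak of the sector thus contributes
\begin{equation}
\frac{\kappa_0^2}{b_j^2L^2}+O(L^{-3}+\tau^2).
\end{equation}
All other terms are $O(L^{-3}+\tau^2+\tau|\bm s|)$, and $|\bm s|\le\bar\mu+O(e)$. Summing over $j$ and using $\varepsilon_\lambda\le I_\lambda$ gives Eq.~\eqref{UB}. This completes the proof of Result 4.

\end{document}
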